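\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

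\begin{document}

\title{On $q$-parts of $p$-Brauer character degrees of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $q$ be different primes, and let $q^e$ be the largest power of $q$ dividing the degree of an irreducible $p$-Brauer character of a finite group $G$. We prove that the derived length of a Sylow $q$-subgroup $Q$ of $G$ is bounded by a logarithmic function of $e$, independent of $p$ and $q$. For $q\ge5$ the bound is $\log_2(e+1)+c$, which is best possible apart from the absolute constant $c$. Moreover, $Q$ has a normal subgroup of derived length at most $c$ and index at most $q^{ce^2}$. No solvability hypothesis is made on $G$.
\end{abstract}

\maketitle

\section{Introduction}

The power of a prime that can divide a character degree of a finite group limits how complicated the corresponding Sylow subgroup can be. The first instance is the It\^o--Michler theorem: a prime $q$ divides no ordinary irreducible character degree of $G$ exactly when a Sylow $q$-subgroup $Q$ is abelian and normal. If $q^e$ is the largest power of $q$ dividing such a degree, Isaacs \cite{Is71} proved that $\dl(Q)\le 2e+1$ for solvable $G$. Moret\'o and Wolf \cite{MoW} (for solvable groups) and Yang and Qian \cite{YQ} (for all groups) bounded $\log_q|Q:O_q(G)|$ linearly in $e$. This makes $\dl(Q)$ at most logarithmic in $e$.

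For $p$-Brauer characters there are two problems, according to whether or not $q=p$. The case $q=p$ was studied by Wang \cite{Wang} for $p$-solvable groups. Bessenrodt and Yang \cite{BY} treated arbitrary groups and bounded $\log_p|G:O_p(G)|_p$ linearly in the exponent of the largest $p$-part of a Brauer degree.

Less is known when $q\ne p$. Manz and Wolf studied the $q$-parts of Brauer degrees of solvable groups in \cite{MW89}. They also proved that $Q$ is metabelian if $G$ is $p$-solvable and $q$ divides no Brauer degree \cite[Theorem 13.8]{MW}; this situation was examined further by Lewis and Tong-Viet \cite{LT}. Here there is no analogue of the index bounds above. For example, all $2$-Brauer degrees of $\SL_2(2^f)$ are powers of $2$, while for odd $q$ the Sylow $q$-subgroups can be arbitrarily large. It still makes sense to ask whether the $q$-parts of the $p$-Brauer degrees of an arbitrary finite group bound $\dl(Q)$. To our knowledge the literature contains no such bound. We show that there is one, of the same logarithmic order as for ordinary characters.

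\begin{thmA}
There is an absolute constant $c$ with the following property. Let $G$ be a finite group, let $p\neq q$ be primes, and let $Q\in\Syl_q(G)$. Let $q^e$ be the largest power of $q$ dividing $\varphi(1)$ for some $\varphi\in\IBr_p(G)$.
\begin{enumerate}
\item If $q\ge5$, then $\dl(Q)\le \log_2(e+1)+c$.
\item If $q=3$, then $\dl(Q)\le 2\log_3(e+1)+c$.
\item If $q=2$, then $\dl(Q)\le 2\log_2(e+1)+c$.
\end{enumerate}
\end{thmA}

The bound in (1) is best possible up to the value of $c$ (Remark~\ref{sharp}). The next result takes the place of the index bounds in \cite{YQ,BY}.

\begin{thmB}
There is an absolute constant $c$ such that, in the situation of Theorem A, $Q$ has a normal subgroup of derived length at most $c$ and index at most $q^{ce^2}$.
\end{thmB}

For solvable groups both statements follow quickly from the orbit theorems in \cite{MoW,Yang}. The difficulty lies with the simple groups. When $q=p$ one can mostly use blocks of defect zero or small defect. When $q\ne p$, an ordinary character of $q$-defect zero may have modular constituents of $q'$-degree, and most Brauer degrees of the alternating and classical groups are unknown. We construct enough of them to prove the following.

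\begin{thmC}
There is an absolute constant $c$ with the following property. Let $S$ be a finite simple group, and define $e$ for $S$ as in Theorem A.
\begin{enumerate}
\item If $S=\fA_n$ with $n\ge5$, then $n<225q^2(e+2)^2$.
\item If $S$ is a classical group of rank $n$, in any characteristic, then $n\le cq(e+1)$.
\end{enumerate}
\end{thmC}

The proofs of Theorems A and B use the classification of finite simple groups. We do not determine the best constants.

\section{Notation and preliminary results}

The following conventions apply throughout.
\begin{enumerate}
\item All abstract groups are finite, and $p\ne q$ are primes. Brauer characters are taken with respect to $p$.
\item For a prime $r$, we write $\nu_r$ for the $r$-adic valuation. We put
$$e(G)=\max\{\nu_q(\varphi(1)) : \varphi\in\IBr_p(G)\}.$$
\item The terms of the ascending Fitting series are $\bF_i(G)$, and $\bC_G(\theta)$ is the inertia group of a character $\theta$ of a normal subgroup.
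\item The constants implied by $O(\cdot)$, $\gg$, ``bounded'' and ``large'' are absolute. In particular they do not depend on $p$ or $q$.
\item We put $\gamma_q=\max\{1,2/\log_2q\}$. Thus Theorem A asserts that $\dl(Q)\le\gamma_q\log_2(e+1)+O(1)$.
\item The rank of a group of Lie type is the rank of the underlying algebraic group.
\end{enumerate}

\begin{lemma}\label{clifford}
Let $N\trianglelefteq G$.
\begin{enumerate}
\item We have $e(G/N)\le e(G)$, and $\nu_q(|G:\bC_G(\theta)|\,\theta(1))\le e(G)$ for all $\theta\in\IBr_p(N)$. In particular, $e(N)\le e(G)$.
\item If $G/N$ is solvable, then $e(N)\ge e(G)-\nu_q(|G:N|)$.
\item For any groups $G_1,G_2$ we have $e(G_1\times G_2)=e(G_1)+e(G_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is standard Clifford theory \cite[Chapter 8]{Nav}. Part (2) is Swan's theorem that $\varphi(1)/\theta(1)$ divides $|G:N|$ when $\varphi\in\IBr_p(G)$ lies over $\theta\in\IBr_p(N)$.
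\end{proof}

\begin{lemma}\label{qgroups}
Let $X$ be a $q$-group.
\begin{enumerate}
\item If $X$ has an abelian subgroup of index at most $q^a$, then it has a characteristic abelian subgroup of index at most $q^{2a}$. One may take $a=4e(X)$.
\item If $|X|\le q^a$ and $T\le\Aut(X)$ is a $q$-group, then $|T|\le q^{a^2}$ and $\dl(T)\le1+\log_2(a+1)$.
\item If $X\le\fS_n$, then $\dl(X)\le\log_qn$. For every $j\geq 0$, the group $X$ has a normal subgroup of derived length at most $j$ and index at most $q^{n/q^j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the Chermak--Delgado theorem \cite[Theorem 1.41]{IsFG} together with \cite[Theorem 12.26]{IsCT}. In (2), $X$ has at most $a$ generators, which gives the bound on $|T|$. Also $T$ centralizes the factors of a chief series of $X$, so $T$ has class at most $a$ by Kaloujnine's theorem. For the last two facts needed, namely this theorem and the logarithmic bound for derived length in terms of class, see \cite[III.2]{Hup}.

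For (3) we may assume that $X$ is a Sylow subgroup, hence a direct product of iterated wreath products of cyclic groups of order $q$. The required subgroup is the kernel of the action on the $\lfloor n/q^j\rfloor$ blocks of size $q^j$.
\end{proof}

\begin{lemma}\label{three}
If $S$ is a non-abelian simple group, then $\Aut(S)$ has at least three orbits on $\IBr_p(S)$.
\end{lemma}
\begin{proof}
At least two primes other than $p$ divide $|S|$, so there are at least three orbits on the $p$-regular classes. Now apply Brauer's permutation lemma to the Brauer character table.
\end{proof}

We also need an orbit theorem for permutation groups. The induction along blocks of imprimitivity is a familiar method; compare \cite{Dolfi} and \cite[Theorem 2.4]{BY}. Its input is a theorem of Seress \cite{Seress}: a primitive group of degree $k>32$ that does not contain $\fA_k$ has a subset with trivial setwise stabilizer.

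\begin{theorem}\label{colour}
Let $m\ge32$, let $\Gamma$ be a permutation group on $\Omega$, and let $H\trianglelefteq\Gamma$ have no composition factor $\fA_k$ with $k>m$. Then there is a subgroup $K\le H$, normal in $\Gamma$, such that
\begin{enumerate}
\item all orbits of $K$ have size at most $m^2$, and
\item some colouring $\Omega\to\{1,2,3\}$ has its stabilizer in $H$ contained in $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may treat the orbits of $\Gamma$ separately and intersect the preimages of the subgroups obtained. So assume that $\Gamma$ is transitive. Take an unrefinable chain of block systems $\Sigma_0,\dots,\Sigma_s$, with block sizes $1=b_0<\dots<b_s=|\Omega|$. Let $H_i$ be the kernel of $H$ on $\Sigma_i$. Choose $j$ maximal with $b_j\le m^2$ and put $K=H_j$. Then (1) holds.

A \emph{pattern} of level $i$ is a $\Gamma$-orbit of pairs consisting of a block in $\Sigma_i$ and a colouring of that block with $\{1,2,3\}$. Every block in $\Sigma_i$ can be coloured with any given pattern of level $i$.

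Let $B\in\Sigma_{i+1}$. Its stabilizer in $\Gamma$ induces a primitive group $Y$ on the $k=b_{i+1}/b_i$ blocks of $\Sigma_i$ inside $B$, and $H_{i+1}$ induces a normal subgroup $M$ of $Y$. A colouring of $B$ labels these $k$ blocks by their patterns. Labellings that are inequivalent under $Y$ come from different patterns of level $i+1$.

Call all patterns of level $j$ \emph{rigid}. For $i\ge j$, call a pattern of level $i+1$ rigid if its $k$ labels are rigid and the labelling has trivial stabilizer in $M$. Suppose that $\Omega$ is coloured with a rigid pattern of level $s$. An element of $H=H_s$ preserving this colouring lies in $H_{s-1}$, then in $H_{s-2}$, and finally in $K$. It therefore suffices to show that rigid patterns of level $s$ exist.

Let $c_i$ be the number of rigid patterns of level $i$. Counting the possible sizes of the colour classes gives $c_j\ge\max\{3,b_j+1\}$. We prove by induction that $c_{i+1}>m$ for $j\le i<s$.

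Suppose first that $k\le m$. Then $c_i>m$: for $i>j$ this holds by induction, and for $i=j$ it holds because $kb_j>m^2$. Labellings with $k$ distinct rigid patterns give $c_{i+1}\ge\binom{c_i}{k}\ge c_i>m$.

Suppose next that $k>m$ and $M=1$. Labellings with two rigid patterns give $c_{i+1}\ge k+1$.

Finally, suppose that $k>m$ and $M\ne1$. If $Y$ contained $\fA_k$, then so would $M$, and $\fA_k$ would be a composition factor of $H$. Hence some set $\Delta$ of at most $k/2$ of the blocks has trivial stabilizer in $Y$. Label the members of $\Delta$ with one rigid pattern, and label the other blocks arbitrarily with two further rigid patterns. These labellings are pairwise inequivalent and have trivial stabilizers. Thus $c_{i+1}\ge2^{k/2}>m$.
\end{proof}

\section{On $q$-parts of Brauer character degrees of simple groups}

\subsection{The alternating case}

We use the following cores both here and for the classical groups.

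\begin{lemma}\label{cores}
Let $E\ge2$ be an integer. There are integers $1=r_1<r_2<\cdots$ with $i\le r_i\le2i-1$ such that $\kappa_j=(r_j,\dots,r_1)$ is an $E$-core for every $j$.
\end{lemma}
\begin{proof}
Let $b_1<b_2<\cdots$ be the positive integers whose least non-negative residue modulo $E$ is odd, and put $r_i=b_i-i+1$. Then $b_1=1$ and $b_{i+1}-b_i\in\{2,3\}$, which gives the inequalities. The first column hook lengths of $\kappa_j$ are $b_1,\dots,b_j$. If $b$ is one of these and $b\ge E$, then $b-E$ is also one of them. So $\kappa_j$ is an $E$-core.
\end{proof}

The idea of the next proof is to find a $p$-block in which all ordinary degrees are divisible by a large power of $q$.

\begin{theorem}\label{alt}
For $n\ge5$ we have $e(\fA_n)>\sqrt n/(15q)-2$.
\end{theorem}
\begin{proof}
For a partition $\lambda$, let $h(\lambda)$ be its largest hook length, and let $w_t(\lambda)$ be the number of its hook lengths divisible by $t$. Recall that $w_t(\lambda)$ is the $t$-weight of $\lambda$, so that $w_t(\lambda)\le|\lambda|/t$ \cite[Section 2.7]{JK}.

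Apply Lemma~\ref{cores} with $E=p$, and choose $j$ maximal with $|\kappa_{j+1}|\le n$. Put $a=n-|\kappa_j|$. Then $r_{j+1}\le a<r_{j+1}+r_{j+2}\le4j+4$. So $\mu=(a,r_j,\dots,r_1)$ is a partition of $n$. Since $(j+1)^2<2n$, we have
$$h(\mu)=a+j<5(j+1)<5\sqrt{2n}.$$
The hooks of $\mu$ of length divisible by $p$ all lie in the first row, where the hook lengths are distinct. Hence $pw_p(\mu)\le h(\mu)$.

Let $\chi^\lambda$ be in the same $p$-block of $\fS_n$ as $\chi^\mu$. Then $\lambda$ arises by adding $pw_p(\mu)$ nodes to the $p$-core of $\mu$ \cite[Section 6.1]{JK}. Therefore $h(\lambda)\le2h(\mu)<15\sqrt n$. Let $t$ be the power of $q$ with $15\sqrt n\le t<15q\sqrt n$. Then $w_t(\lambda)=0$, and the hook formula gives
$$\nu_q(\chi^\lambda(1))=\sum_{i\ge1}\bigl(\lfloor n/q^i\rfloor-w_{q^i}(\lambda)\bigr)\ge\lfloor n/t\rfloor .$$
Every irreducible Brauer character in this block is an integral combination of the restrictions of these $\chi^\lambda$ to the $p$-regular elements. So $e(\fS_n)\ge\lfloor n/t\rfloor$, and Lemma~\ref{clifford}(2) completes the proof.
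\end{proof}

\subsection{Classical groups in non-defining characteristic}

Let $S$ be a simple classical group of large rank $n$ over $\FF_u$, where $u=r^f$ and $r\neq p$ is prime. Put $v=u^2$ if $S$ is unitary, and $v=u$ otherwise. Write $S=[G,G]$, where $G=\bG^F$ and $\bG$ is simple of adjoint type. Then $|G:S|$ is prime to $r$ and divides $n+1$ or $4$. The dual group $\bG^*$ is simply connected. Let $V$ be the natural module over $\FF_v$ for $G^*=\bG^{*F}$. If $r=2$, we regard the groups $B_n(u)\cong C_n(u)$ as having type $B_n$, so that $G^*$ is symplectic.

We use two known results.

First, let $s\in G^*$ be a semisimple $p'$-element whose centralizer is a Levi subgroup $\bL^*$. Let $\bL\le\bG$ be a dual $F$-stable Levi subgroup, and put $L=\bL^F$. Bonnaf\'e and Rouquier \cite{BR} proved that $\pm R_{\bL}^{\bG}$ is induced by a Morita equivalence between the sums of $p$-blocks of $L$ and of $G$ attached to $s$. Let $\hat s$ be the linear character of $L$ given by $s$, and let $\psi$ be a unipotent character of $L$ that is irreducible modulo $p$. Then $\pm R_{\bL}^{\bG}(\hat s\psi)$ is also irreducible modulo $p$, and its degree is $|G:L|_{r'}\psi(1)$.

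Second, let $y$ be a power of $r$, and let $E\geq 2$ be minimal with $p\mid 1+y+\dots+y^{E-1}$. If $\kappa$ is an $E$-core of size $m$, then the unipotent character of $\PGL_m(y)$ labelled by $\kappa$ is irreducible modulo $p$. Indeed, the decomposition numbers of unipotent characters are those of a quantized Schur algebra \cite{DJ}, and the blocks of that algebra are determined by $E$-cores \cite{JM}. The $r$-part of the degree of this character is $y^{\sum_i(i-1)\kappa^{(i)}}$, where $\kappa^{(1)}\ge\kappa^{(2)}\ge\cdots$ are the parts of $\kappa$.

Call an odd integer $k\ge3$ \emph{admissible} if $u$ has order $k$ modulo some prime $\ell\ne p$. By Zsigmondy's theorem, at most one odd integer $k\ge3$ is not admissible.

\begin{lemma}\label{levi}
Let $k$ be admissible, and let $m\geq1$ satisfy $km\le n/4$. Let $\psi$ be a unipotent character of $\PGL_m(v^k)$ that is irreducible modulo $p$. Then $G$ has an irreducible Brauer character of degree divisible by
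$$\psi(1)\prod_{1\le i\le km,\ k\nmid i}(v^i-1).$$
\end{lemma}
\begin{proof}
Let $\ell$ be as above, and let $\zeta$ be a primitive $\ell$-th root of unity in characteristic $r$. Since $k$ is odd, $\FF_v(\zeta)=\FF_{v^k}$. Choose a subspace $U\le V$ of dimension $km$, totally singular if $V$ carries a form. Let $\bM^*$ be an $F$-stable Levi factor of its stabilizer.

Regard $U$ as an $\FF_{v^k}$-space, and let $s\in\bM^{*F}$ act on $U$ as multiplication by $\zeta$. If there is a form, let $s$ act contragrediently on the opposite subspace. Let $s$ act trivially on the remaining summand of $V$. As $\ell$ is odd and does not divide $v-1$, this defines an element of order $\ell$ in $G^*$; for spin groups we take the lift of order $\ell$.

The eigenvalues of $s$ other than $1$ are the $k$ elements $\zeta^{u^i}$ and, if there is a form, their inverses. These are all distinct, since $-1$ is not a power of $u$ modulo $\ell$. Each has multiplicity $m$. Thus $\bL^*=\bC_{\bG^*}(s)$ is a Levi subgroup of $\bM^*$, in which the factor $\GL_{km}(v)$ of $\bM^{*F}$ is replaced by $\GL_m(v^k)$. It follows that $|G:L|_{r'}=|G^*:\bL^{*F}|_{r'}$ is divisible by
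$$|\GL_{km}(v):\GL_m(v^k)|_{r'}=\prod_{1\le i\le km,\ k\nmid i}(v^i-1).$$
Since $\bL$ has connected centre, $L$ maps onto $\PGL_m(v^k)$. So $\psi$ inflates to a unipotent character of $L$, and the first result quoted above applies.
\end{proof}

\begin{theorem}\label{cross}
Let $S$ be a simple classical group of large rank $n$ over $\FF_{r^f}$, with $r\ne p$.
\begin{enumerate}
\item If $r\ne q$, then $n=O(q(e(S)+1))$.
\item If $r=q$, then $e(S)\gg fn$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take $m=1$ and an admissible $k$ with $n/4-4\le k\le n/4$. The prime $q$ divides $v^i-1$ whenever $q-1$ divides $i$. So Lemma~\ref{levi} gives $e(G)\ge n/(4q)-O(1)$. Also
$$\nu_q(|G:S|)\le\max\{2,\log_q(n+1)\}\le n/(8q)+O(1).$$
Now apply Lemma~\ref{clifford}(2).

(2) Take an admissible $k\in\{3,5\}$, and define $E$ as above with $y=v^k$. Let $\kappa_j$ be the largest of the $E$-cores in Lemma~\ref{cores} with $m=|\kappa_j|\le n/20$. Then $m\gg n$, and the first part of $\kappa_j$ is $O(\sqrt m)$. So the unipotent character labelled by $\kappa_j$ has $r$-part at least $v^{km/2}$. Lemma~\ref{levi} gives $e(G)\gg fn$, and $q$ does not divide $|G:S|$.
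\end{proof}

\subsection{Classical groups in defining characteristic}

Now let $\bG$ be a simply connected classical group of large rank $n$ in characteristic $p$, and let $S=\bG^F/Z(\bG^F)$. By Steinberg's theorem \cite{St}, a simple $\bG$-module with $p$-restricted highest weight remains irreducible for $\bG^F$. We construct simple Weyl modules whose dimensions are divisible by a large power of $q$. Until the last step we assume that \emph{$p$ is odd in types $B_n$ and $D_n$}.

Weights are written in the standard coordinates $\varepsilon_i$. Put $\delta=\frac12$ in type $B_n$, and also in type $A_n$ when $n$ and $p$ are both odd. Put $\delta=0$ otherwise. Let $\Lambda=\delta+\ZZ$.

If $p<101$, let $P$ be the least power of $p$ exceeding $101$, and put $g=P$. If $p\ge101$, put $P=p$ and $g=101$. Thus $101\le g\le101^2$. Define
$$\cH=\{P(\delta+z)+gi : z,i\in\ZZ,\ |gi|\le(P-g)/2\}\subseteq\Lambda .$$
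Then $\cH=-\cH$. The differences between consecutive elements of $\cH$ lie in $[g,3g)$, and they are odd if $p$ is odd. Moreover $\cH$ is either a single class modulo $P$ or a union of classes modulo $p$. Therefore
\begin{equation}\label{const}
\text{for $x\in\Lambda\setminus\cH$, the number $\nu_p(x-h)$ does not depend on $h\in\cH$.}
\end{equation}

Put $n_1=\lfloor(n+1)/2\rfloor$, $n$, $n$, $n-1$ in types $A_n$, $B_n$, $C_n$, $D_n$ respectively. Let $m$ be a positive even integer with $3gm\le n/4$. Let $X$ be the $(n_1+m)$-th positive element of $\Lambda$, and let $H$ consist of the $m$ largest elements of $\cH$ not exceeding $X$. Then $H\subseteq(n/4,X]$. The set
$$B=\{x\in\Lambda:0<x\le X\}\setminus H$$
has $n_1$ elements. Let $\beta$ be the weight whose coordinates, in decreasing order, are the elements of
\begin{itemize}
\item $B$ in types $B_n$ and $C_n$;
\item $B\cup\{0\}$ in type $D_n$;
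\item $B\cup-B$ in type $A_n$ with $n$ odd;
\item $B\cup-B\cup\{0\}$ in type $A_n$ with $n$ even.
\end{itemize}
We call the elements of $H\cup-H$ \emph{holes}. In type $A_n$ with $n$ odd and $p=2$, we also call $0$ a hole; note that $0\in\cH$ in this case.

An element of $B$ that exceeds an element of $H$ does not lie in $\cH$. So \eqref{const} gives
\begin{equation}\label{carter}
\nu_p(x-h)=\nu_p(x-h')\quad\text{for $x\in B$ and holes $h,h'$ with $|h|,|h'|<x$.}
\end{equation}
This condition is modelled on the Carter--Jantzen irreducibility criterion in type $A$; see \cite[II.8.21]{Jan}.

\begin{lemma}\label{weyl}
The weight $\lambda=\beta-\rho$ is dominant and $p$-restricted. The Weyl module $V(\lambda)$ is simple, and $Z(\bG^F)$ acts trivially on it.
\end{lemma}
\begin{proof}
Consecutive coordinates of $\beta$ differ by $1$ or $2$. Outside type $A$, the last few coordinates of $\beta$ agree with those of $\rho$. Hence $\langle\lambda,\alpha^\vee\rangle\in\{0,1\}$ for every simple root $\alpha$.

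We next consider the centre. In type $A_n$, the coordinates of $\lambda$ have sum zero. They are integers unless $n$ is odd and $p=2$. In that case $2\lambda$ lies in the root lattice and $|Z(\bG^F)|$ is odd. In type $B_n$ the coordinates are integers, so $\lambda$ lies in the root lattice. In types $C_n$ and $D_n$ they are integers with sum
$$\sum_{h\in H}|\{x\in B:x>h\}|.$$
If $p$ is odd, these $m$ summands have the same parity, so $\lambda$ again lies in the root lattice. If $p=2$, the centre is trivial. In every case $Z(\bG^F)$ acts trivially.

It remains to prove simplicity. For a weight $\eta$, let $\chi[\eta]$ be the Weyl character associated with $\eta-\rho$. It is alternating in $\eta$ under the Weyl group, and it is zero unless $\eta$ is regular. Put $N_\alpha=\langle\beta,\alpha^\vee\rangle$. By the Jantzen sum formula \cite[II.8.19]{Jan}, $V(\lambda)$ is simple if and only if
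$$J=\sum_{\alpha>0}\ \sum_{0<k<N_\alpha}\nu_p(k)\,\chi[\beta-k\alpha]$$
is zero. We have $\chi[\beta-(N_\alpha-k)\alpha]=-\chi[\beta-k\alpha]$. So the terms for $k$ and $N_\alpha-k$ cancel whenever
\begin{equation}\label{cancel}
\nu_p(k)=\nu_p(N_\alpha-k).
\end{equation}
Fix $\alpha$ and $k$ such that $\beta-k\alpha$ is regular.

In type $A_n$, subtracting $k\alpha$ replaces two coordinates $x>y$ by $h=x-k$ and $h'=y+k$. These lie strictly between $y$ and $x$, so they are holes by regularity. We have
$$k=x-h=-y+h',\qquad N_\alpha-k=x-h'=-y+h.$$
Applying \eqref{carter} to the larger of $x$ and $-y$ gives \eqref{cancel}.

If $\alpha=\varepsilon_i$ in type $B_n$, put $x=\beta_i$. Then $h=x-k$ is a hole and $N_\alpha-k=x+h$. If $\alpha=2\varepsilon_i$ in type $C_n$, then $h=x-2k$ is a hole, $k=(x-h)/2$ and $N_\alpha-k=(x+h)/2$. In both cases $|h|<x$, and \eqref{cancel} follows from \eqref{carter} with $h'=-h$.

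Now let $\alpha=\varepsilon_i\mp\varepsilon_j$ with $i<j$, in type $B_n$, $C_n$ or $D_n$. Put $x=\beta_i$ and $y=\pm\beta_j$. Then $|y|<x$ and $N_\alpha=x-y$. Up to sign, the new coordinates are $x-k$ and $y+k$, and they lie strictly between $y$ and $x$. By regularity, each of them is a hole or equals $-y$, and they are not both $-y$. If both are holes, then \eqref{cancel} follows as in type $A_n$. Otherwise they are $-y$ and a hole $h$, and then
\begin{equation}\label{mixed}
y=(h-x)/2,\qquad\{k,N_\alpha-k\}=\{x-h,\ (x+h)/2\}.
\end{equation}
For odd $p$, \eqref{carter} again gives \eqref{cancel}.

We are left with the terms \eqref{mixed} in type $C_n$ with $p=2$. Here $\cH=P\ZZ$. Let $x\in B$, and let $h$ be a hole with $|h|<x$ and $h\equiv x\pmod2$. Then $P\nmid x$, so $P\nmid(x-h)/2$, and hence $(x-h)/2\in B$. Thus every such pair $(x,h)$ occurs in \eqref{mixed} for exactly one root $\alpha$.

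Let $\beta_{x,h}$ be obtained from $\beta$ by replacing $x$ with $h$. The weight $\beta-(x-h)\alpha$ differs from $\beta_{x,h}$ by the sign of one coordinate. So the two terms belonging to $(x,h)$ contribute
$$-\bigl(\nu_2(x-h)-\nu_2((x+h)/2)\bigr)\chi[\beta_{x,h}]=-\chi[\beta_{x,h}]$$
to $J$. Since $\chi[\beta_{x,-h}]=-\chi[\beta_{x,h}]$, the contributions of $(x,h)$ and $(x,-h)$ cancel. Hence $J=0$.
\end{proof}

\begin{lemma}\label{dimension}
If $n/q$ is large, then $m$ can be chosen so that $\nu_q(\dim V(\lambda))\gg n/q$.
\end{lemma}
\begin{proof}
For a weight $\eta$ and a positive integer $t$, let $D_t(\eta)$ be the number of positive roots $\alpha$ with $t\mid\langle\eta,\alpha^\vee\rangle$. We always have $D_t(\eta)\ge D_t(\rho)$. To see this, add a multiple of $t\rho$ to make $\eta$ dominant and regular. By Weyl's character formula,
$$\prod_{\alpha>0}\frac{z^{\langle\eta,\alpha^\vee\rangle}-1}{z^{\langle\rho,\alpha^\vee\rangle}-1}$$
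is then a polynomial in $z$. Its order of vanishing at a primitive $t$-th root of unity is $D_t(\eta)-D_t(\rho)$.

Weyl's dimension formula now shows that, for any power $t>1$ of $q$,
\begin{equation}\label{excess}
\nu_q(\dim V(\lambda))=\sum_{i\ge1}\bigl(D_{q^i}(\beta)-D_{q^i}(\rho)\bigr)\ge D_t(\beta)-D_t(\rho).
\end{equation}
Choose the power $t$ of $q$ with $n/(101^2q)<t\le n/101^2$. Then $t$ is large.

The set $\Pi=\{x\in\Lambda:|x|\le X\}$ has $2(n_1+m)+1-2\delta$ elements. As $m$ runs through the even integers in $[t/40,t/20]$, the number $|\Pi|/t$ crosses an interval of length about $1/20$ in steps of $4/t$. So we can choose such an $m$ for which $|\Pi|/t$ has distance at least $1/50$ from $\ZZ$. This $m$ satisfies $3gm\le n/4$.

The cycle $\Lambda/t\ZZ$ now splits into two arcs $I$ and $I'$, each with at least $t/50$ classes. For some integer $b$, every class in $I$ contains $b+1$ elements of $\Pi$, and every class in $I'$ contains $b$. By a \emph{lift} of an arc we mean a run of consecutive elements of $\Lambda$ that maps bijectively onto it.

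The interval spanned by $H$ has length at least $g(m-1)>2t$, so it contains a lift of $I'$. Hence at least $|I'|/(3g)-1$ classes in $I'$ contain a hole.

This interval also has length less than $3gm$, so it meets at most $3gm/t+2$ lifts of $I$. Each lift contains at most $|I|/g+1$ elements of $H$. The same holds for $-H$. So the number of holes in the classes of $I$ is at most
$$2(3gm/t+2)(|I|/g+1)+1\le(6m/t+4/g)|I|+O(1)\le|I|/2.$$

Discard the classes $\xi$ with $\xi=-\xi$; there are at most two. For the other classes put $c(\xi)=|\xi\cap(B\cup-B)|$, so that $c(\xi)=c(-\xi)$. By the last two paragraphs there are classes $\xi_1,\dots,\xi_a,\xi'_1,\dots,\xi'_a$, pairwise distinct up to sign, with
$$a\gg t,\qquad c(\xi_i)=b+1,\qquad c(\xi_i')\le b-1.$$

In type $A_n$, exactly $c(\xi)$ coordinates of $\beta$ lie in $\xi$. In the other types, exactly $c(\xi)$ coordinates lie in $\xi\cup-\xi$. In both cases these coordinates contribute $\binom{c(\xi)}2$ to $D_t(\beta)$. For each $i$, replace one of the coordinates counted by $c(\xi_i)$ with an element of $\xi_i'$. Each replacement changes $D_t$ by $c(\xi_i')-c(\xi_i)+1\le-1$. We obtain a weight $\eta$ with
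$$D_t(\rho)\le D_t(\eta)\le D_t(\beta)-a.$$
By \eqref{excess}, $\nu_q(\dim V(\lambda))\ge a\gg n/q$.
\end{proof}

\begin{theorem}\label{defining}
Let $S$ be a simple classical group of rank $n$ in characteristic $p$. Then $n=O(q(e(S)+1))$.
\end{theorem}
\begin{proof}
We may assume that $n/q$ is large. Lemmas~\ref{weyl} and~\ref{dimension} give the result, except in types $B_n$ and $D_n$ with $p=2$. The first of these is covered by the isomorphism $B_n(2^f)\cong C_n(2^f)$.

For the second, take the simple module constructed for $C_n$. Its highest weight is $2$-restricted and is supported on the short simple roots. By \cite[Theorem 4.1]{Seitz}, such a module remains irreducible for the subgroup of type $D_n$ generated by the short root subgroups. The last two coordinates of $\lambda$ are zero, so $\lambda$ is also $2$-restricted for $D_n$. The module is therefore irreducible for $S=\Omega^\pm_{2n}(2^f)$.
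\end{proof}

Theorems~\ref{alt}, \ref{cross} and~\ref{defining} together prove Theorem C.

\subsection{Sylow subgroups of almost simple groups}

\begin{theorem}\label{simple}
Let $S$ be a non-abelian simple group, let $e=e(S)$, and let $T\in\Syl_q(\Aut(S))$. Then
\begin{enumerate}
\item $\dl(T)\le\gamma_q\log_2(e+1)+O(1)$;
\item $T$ has a normal subgroup of bounded derived length and index at most $q^{O(e^2)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $e=0$, then (2) follows from (1). So in proving (2) we may assume that $e\ge1$. We may also ignore finitely many groups $S$.

If $S=\fA_n$ with $n>6$, then $T\le\fS_n$ and $n<225q^2(e+2)^2$. Both claims follow from Lemma~\ref{qgroups}(3), with $j=2$.

Let $S$ be of Lie type and rank $n$ over $\FF_{r^f}$, and put $T_0=T\cap S$. The group $\Out(S)$ is solvable of bounded derived length \cite[Theorem 2.5.12]{GLS}. Also $S$ embeds in $\PGL_d(\overline{\FF}_r)$, where $d\le2n+1$ for classical groups and $d\le248$ otherwise.

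Suppose that $r=q$. Then $T_0$ is unitriangular, so $\dl(T)\le\log_2d+O(1)$. If $n$ is bounded, both claims follow. If $n$ is large, then $e\gg fn$ by Theorem~\ref{cross}(2), which gives (1). In addition $\nu_q(|T|)\le fn^2+f+1=O(e^2)$, so the trivial subgroup satisfies (2).

Suppose that $r\ne q$. Then $d=O(q(e+1))$ by Theorem C. The group $T_0$ is the image of a finite $q$-subgroup of $\SL_d(\overline{\FF}_r)$, and such a subgroup is monomial. So $T_0$ has an abelian normal subgroup whose quotient embeds in $\fS_d$. Hence
$$\dl(T)\le\log_qd+O(1)\le\log_q(e+1)+O(1).$$
For (2), note that $\nu_q(d!)\le d/(q-1)=O(e)$. By Lemma~\ref{qgroups}(1), $T_0$ has a characteristic abelian subgroup $A$ of index $q^{O(e)}$. By Lemma~\ref{qgroups}(2), the normal subgroup $\bC_T(T_0/A)$ has index $q^{O(e^2)}$ in $T$. Its intersection with $T_0$ is metabelian, so its derived length is bounded.
\end{proof}

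\section{On $q$-parts of Brauer character degrees of arbitrary groups}

Fix a group $G$ and put $e=e(G)$. Call a series of normal subgroups of $G$ \emph{controlled} if it has bounded length and each factor $Y$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] the Sylow $q$-subgroups of $Y$ have bounded derived length;
\item[(b)] $\nu_q(|Y|)\le8e$.
\end{enumerate}

\subsection{The solvable case}

We use Yang's improvement \cite{Yang} of an orbit theorem of Moret\'o and Wolf \cite{MoW}. It states that if a solvable group $H$ acts faithfully and completely reducibly on a finite module, possibly of mixed characteristic, then some vector has its stabilizer in $\bF_7(H)$. The theorem is applied in the same way as in \cite{MoW,BY}.

\begin{lemma}\label{solvable}
If $R\trianglelefteq G$ is solvable, then there is a controlled series from $1$ to $R$.
\end{lemma}
\begin{proof}
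The factor $O_p(R)$ satisfies (a), so we may assume that $O_p(R)=1$. Then $\bF(R)$ is a $p'$-group. By Gasch\"utz's theorem, $\Irr(\bF(R)/\Phi(R))$ is a faithful completely reducible $R/\bF(R)$-module. So some $\theta\in\IBr_p(\bF(R))$ has $\bC_R(\theta)\le\bF_8(R)$. By Lemma~\ref{clifford}(1), the factor $R/\bF_8(R)$ satisfies (b).

For $1\le i\le8$, the Sylow $q$-subgroup $X_i$ of $\bF_i(R)/\bF_{i-1}(R)$ is normal in a quotient of $G$. Thus $e(X_i)\le e$. By Lemma~\ref{qgroups}(1), $X_i$ has a characteristic abelian subgroup of index at most $q^{8e}$. Its product with the $q$-complement of $\bF_i(R)/\bF_{i-1}(R)$ splits this Fitting factor into one factor of type (a) and one of type (b).
\end{proof}

\subsection{The general case}

Let $N$ be the intersection of the centralizers in $G$ of all non-abelian chief factors $X\cong S\times\dots\times S$ with $e(S)>0$. If there are none, put $N=G$. No such chief factor lies inside $N$, since it would centralize itself. Therefore
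\begin{equation}\label{zero}
e(S)=0\quad\text{for every non-abelian composition factor $S$ of $N$.}
\end{equation}

\begin{lemma}\label{top}
Let $\bar Q\in\Syl_q(G/N)$. Then $\dl(\bar Q)\le\gamma_q\log_2(e+1)+O(1)$. Moreover, $\bar Q$ has a normal subgroup of bounded derived length and index at most $q^{O(e^2)}$.
\end{lemma}
\begin{proof}
We may assume that $N<G$. A minimal normal subgroup of $G/N$ acts non-trivially on one of the chief factors $X$ used to define $N$. It then maps isomorphically onto the unique minimal normal subgroup of $G/\bC_G(X)$, which is isomorphic to $X$. So the socle of $G/N$ has the form $\prod_iS_i^{t_i}$, where the $S_i$ are pairwise non-isomorphic non-abelian simple groups with $e(S_i)\ge1$. Its centralizer in $G/N$ is trivial. By Lemma~\ref{clifford},
$$\sum_it_i\,e(S_i)\le e.$$

Thus $\bar Q$ embeds in $\prod_iT_i\wr W_i$, where $T_i\in\Syl_q(\Aut(S_i))$ and $W_i\in\Syl_q(\fS_{t_i})$. By Theorem~\ref{simple}(1) and Lemma~\ref{qgroups}(3),
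$$\dl(T_i\wr W_i)\le\gamma_q\log_2(e(S_i)+1)+\log_2t_i+O(1)\le\gamma_q\log_2(2e)+O(1).$$
This proves the first claim.

Let $A_i\trianglelefteq T_i$ be given by Theorem~\ref{simple}(2). Then $\prod_iA_i^{t_i}$ is normal in $\prod_iT_i\wr W_i$ and has bounded derived length. Its index is $q^a$, where
$$a\le\sum_it_i\bigl(O(e(S_i)^2)+1\bigr)=O(e^2).$$
Its intersection with $\bar Q$ is the required subgroup.
\end{proof}

\begin{lemma}\label{bottom}
There is a controlled series from $1$ to $N$.
\end{lemma}
\begin{proof}
Let $R$ be the solvable radical of $N$. By Lemma~\ref{solvable}, it suffices to find a controlled series from $R$ to $N$. The socle of $N/R$ is a direct product $S_1\times\dots\times S_n$ of non-abelian simple groups. Let $\Gamma$ and $H$ be the permutation groups induced by $G$ and $N$ on $\Omega=\{S_1,\dots,S_n\}$. Let $N_0$ be the kernel of $N$ on $\Omega$.

The group $N_0/R$ embeds in $\prod_i\Aut(S_i)$. By \eqref{zero} and Theorem~\ref{simple}(1), it satisfies (a).

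By \eqref{zero} and Theorem~\ref{alt}, $H$ has no composition factor $\fA_k$ with $k>900q^2$. Apply Theorem~\ref{colour} with $m=900q^2$. This gives a subgroup $K$ and a colouring of $\Omega$. Let $N_1$ be the preimage of $K$ in $N$, so that $N_1\trianglelefteq G$. The Sylow $q$-subgroups of $N_1/N_0\cong K$ have derived length at most $\log_q(m^2)\le24$. So this factor also satisfies (a).

For each isomorphism type $S$ among the $S_i$, use Lemma~\ref{three} to choose three $\Aut(S)$-orbits on $\IBr_p(S)$, and number them $1,2,3$. Choose $\theta_i\in\IBr_p(S_i)$ in the orbit indicated by the colour of $S_i$, and put $\theta=\theta_1\times\dots\times\theta_n$. An element of $N$ that fixes $\theta$ preserves the colouring, and so lies in $N_1$. Lemma~\ref{clifford}(1) gives $\nu_q(|N:N_1|)\le e$. Thus $N/N_1$ satisfies (b).
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Let $Q\in\Syl_q(G)$, and intersect the series in Lemma~\ref{bottom} with $Q$. This gives a series of bounded length from $1$ to $Q\cap N$ whose terms are normal in $Q$. Each factor has bounded derived length or has order at most $q^{8e}$. Let $C\trianglelefteq Q$ be the intersection of the centralizers in $Q$ of the factors of the second kind.

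The group $C\cap N$ induces an abelian subgroup of each factor of the second kind. Hence $\dl(C\cap N)$ is bounded. On the other hand, $Q/C$ embeds in the direct product of the groups of automorphisms that $Q$ induces on these factors. By Lemma~\ref{qgroups}(2),
$$|Q:C|\le q^{O(e^2)}\qquad\text{and}\qquad\dl(Q/C)\le1+\log_2(8e+1).$$

Put $\bar Q=QN/N$. Then $Q/(C\cap N)$ embeds in $Q/C\times\bar Q$. Lemma~\ref{top} gives
$$\dl(Q)\le\max\{\dl(Q/C),\dl(\bar Q)\}+O(1)\le\gamma_q\log_2(e+1)+O(1).$$
This is Theorem A.

Let $A$ be the preimage in $Q$ of the normal subgroup of $\bar Q$ provided by Lemma~\ref{top}. Then $A\cap C$ is normal in $Q$ and has index at most $q^{O(e^2)}$. Both $(A\cap C)N/N$ and $A\cap C\cap N$ have bounded derived length, and therefore so does $A\cap C$. This is Theorem B.
\end{proof}

\begin{remark}\label{sharp}
Let $q$ be odd, and let $G$ be the kernel of $\SL_2(\ZZ/q^j\ZZ)\to\SL_2(\ZZ/q\ZZ)$. This is a $q$-group of order $q^{3(j-1)}$, so $e(G)+1\le3j/2$. Its $i$-th derived subgroup is the congruence subgroup of level $q^{2^i}$. Hence
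$$\dl(G)=\lceil\log_2j\rceil\ge\log_2(e(G)+1)-1.$$
So the coefficient of the logarithm in Theorem A(1) cannot be lowered. For $q\le3$, the larger coefficients in our bounds come only from the alternating groups, and we do not know whether they are necessary.
\end{remark}

\begin{remark}
The subgroup in Theorem B cannot in general be chosen abelian. For $p=3$ and $q=2$, the direct power $\fS_4^{\,n}$ has $e=0$, and every abelian subgroup of its Sylow $2$-subgroup has index at least $2^n$. In view of the theorem of Manz and Wolf, it is natural to ask whether the subgroup can be chosen metabelian for all large $q$. Our argument does not decide this.
\end{remark}

\end{document}
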